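\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\T{\mathcal{T}}
\def\phi{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}

\title[The optimal comparison of distances on spectral truncations]{The optimal comparison of the Connes and Kantorovich distances on spectral truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and van Suijlekom proved that the spectral distance on a truncated circle dominates the Kantorovich distance. We prove the reverse inequality with the best constant that is independent of the truncation. It is $\kappa=\pi/(2x_0)=2.1253\ldots$, where $\cos x_0=x_0$. At rank $n$ the best constant falls short of $\kappa$ by an amount of exact order $(\log n)^{-2}$. We show along the way that $\kappa$ is the optimal constant for bounded symbols of finite Toeplitz matrices, which answers a question of Courtney and Sarason.

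Among closed spin manifolds the circle is the only one to admit such an inequality: in dimension at least two the best constant tends to infinity with the cutoff, for every metric. For a generic metric the truncated distance even takes infinite values, so that the spectral truncations of the Dirac operator do not converge in the Gromov--Hausdorff sense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be the Dirac operator of a closed connected Riemannian spin manifold $M$, and let $P$ be a spectral projection of $D$ of finite rank. In the framework of Connes and van Suijlekom \cite{CvS21}, the geometry visible through $P$ is described by the operator system $PC^\infty(M)P$. Its state space carries two distances. One is Connes' distance $d$, computed from commutators with $D$ inside the truncation. The other is the Kantorovich distance $W$ between the probability measures which the states induce on $M$. The theorem that concludes \cite[\S4.6]{CvS21} gives $W\le d$ for the circle, and the same holds on any $M$ \cite[Proposition 3.6]{ALM14}. This paper is concerned with the other direction:
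\begin{quote}
{\em on which manifolds is $d$ bounded by a fixed multiple of $W$ for all truncations, and what is the smallest such multiple?}
\end{quote}

The estimates in the literature on truncations are additive. Van Suijlekom \cite{vS21} obtained $d\le W+O(n^{-1}\log n)$ for the circle truncated at rank $n$, and deduced Gromov--Hausdorff convergence of the state spaces. Leimbach and van Suijlekom \cite{LvS24} extended the convergence to flat tori. Such estimates give no control of $d/W$ for nearby states.

On the circle our question is tied to a problem on Toeplitz matrices. Nikolskaya and Farforovskaya \cite{NF04} showed that every finite Toeplitz matrix $T$ has a symbol bounded by $3\|T\|$. Courtney and Sarason \cite{CS12} studied the best constant $c_n$ for self-adjoint $n\times n$ matrices (their $c_{n-1}$). They found $c_8\ge1.7677$ numerically and asked for $\sup_nc_n$ \cite[Question 3]{CS12}. Let $x_0=0.739085\ldots$ be the real solution of $\cos x=x$ and put
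$$
\kappa=\frac{\pi}{2x_0}=2.12532\ldots
$$
We prove the following.
\begin{itemize}
\item Every finite Toeplitz matrix $T$, self-adjoint or not and with scalar or matrix entries, has a symbol bounded by $\kappa\|T\|$. Moreover $\kappa-c_n\asymp(\log n)^{-2}$ (Theorem \ref{thm:symbols}).
\item On every truncated circle $W\le d\le\kappa W$. The best constant $C_n$ at rank $n$ also satisfies $\kappa-C_n\asymp(\log n)^{-2}$ (Theorem \ref{thm:circle}).
\item If $\dim M\ge2$, the best constant tends to infinity with the cutoff, whatever the metric (Theorem \ref{thm:all}).
\item If $\dim M\ge2$ and the metric is generic, every truncation contains the spectral projections of $|D|$. Gromov--Hausdorff convergence then fails (Theorem \ref{thm:generic}).
\end{itemize}

The first result conflicts with a statement in the literature. It is reported in \cite[\S1]{CS12} that an argument of Bakonyi and Timotin \cite{BT01}, written for a slightly different interpolation problem, also yields $c_n\le2$. Since $\kappa>2$, that bound is false for large $n$. The counterexample, in \S\ref{sect:lower}, is short and explicit. We claim nothing about the problem treated in \cite{BT01} itself.

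The results in higher dimension build on two earlier ideas. For Theorem \ref{thm:all} we carry over to manifolds the construction by which Brevig and Perfekt \cite{BP22} disproved Nehari's theorem for the Paley--Wiener space of a disc (see also \cite{Bam23}). Theorem \ref{thm:generic} is the Dirac counterpart of a recent theorem of F\"urst, Hekkelman and Leimbach \cite{FHL26} on the scalar Laplacian. They leave the Dirac operator to future work. The scheme of the proof is theirs: one differentiates a linear relation among products of eigenfunctions along conformal deformations and examines the symbol of the result. Our version needs no simplicity of the spectrum, which is not available for spinors.

Section \ref{sect:prelim} reformulates the question in terms of symbols. Section \ref{sect:circle} treats Toeplitz matrices and the circle, and Section \ref{sect:higher} treats higher dimensions. Section \ref{sect:outlook} lists what remains open.

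\section{Preliminaries on spectral truncations}\label{sect:prelim}

Let $\H$ be the Hilbert space of spinors, with inner product antilinear in the first variable. In an orthonormal frame we write $D=-i\sum_a\gamma_a\nabla_a$, where $\gamma(\xi)$ is self-adjoint and $\gamma(\xi)^2=|\xi|^2$. Thus $[D,f]=-i\gamma(df)$.

Put $E=PC^\infty(M)P$. A {\em symbol} of $A\in E$ is a bounded function $f$ with $PfP=A$. For states $\phi,\psi$ on $E$ we set
\begin{align*}
d(\phi,\psi)&=\sup\{|(\phi-\psi)(A)| : A=A^*\in E,\ \|[D,A]\|\le1\},\\
W(\phi,\psi)&=\sup\{|(\phi-\psi)(PfP)| : f\text{ real},\ \|df\|_\infty\le1\}.
\end{align*}
In the second line one may take $f$ either smooth or Lipschitz. Since $[D,PfP]=P[D,f]P$ we have $W\le d$. The {\em comparison constant} of the truncation is the least $C\in[1,\infty]$ such that $d\le CW$.

\begin{lma}\label{lma:symbols}
Let $1\le C<C'<\infty$.\newline
$(i)$ If every self-adjoint $A\in E$ has a real Lipschitz symbol $f$ with $\|df\|_\infty\le C\|[D,A]\|$, then $d\le CW$.\newline
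$(ii)$ If $d\le CW$, then every self-adjoint $A\in E$ has a real smooth symbol $f$ with $\|df\|_\infty\le C'\|[D,A]\|$.
\end{lma}
\begin{proof}
$(i)$ is immediate. For $(ii)$, note first that $d$ is finite, so that only scalars commute with $D$. We may thus assume $\|[D,A]\|=1$. The set $B$ of all $PfP$ with $f$ real, smooth and $\|df\|_\infty\le1$ is convex, symmetric and absorbing in the self-adjoint part of $E$, and it contains $\R1$.

If $A\notin C\overline B$, there is a real linear functional $\omega$ with $\omega(A)>C\sup_B\omega$. It vanishes on $1$, so it is a positive multiple of a difference of two states. These states violate $d\le CW$. Hence $A\in C\overline B$. Finally $C\overline B\subset C'B$, because $0$ is an interior point of $B$.
\end{proof}

\section{Toeplitz matrices and the truncated circle}\label{sect:circle}

On $S^1=\R/2\pi\Z$ we have $D=-i\,d/d\theta$. Unmarked integrals, convolutions and the norm $\|\cdot\|_1$ refer to $d\theta/2\pi$. Fix $n\ge2$ and let $P$ project onto the span of $e^{i\theta},\dots,e^{in\theta}$. Then $E=C(S^1)^{(n)}$ consists of the Toeplitz matrices $T=(t_{k-l})$, and $f$ is a symbol of $T$ exactly when $\hat f(k)=t_k$ for $|k|<n$. We write $C_n$ for the comparison constant. The letters $c$ and $C$ without index denote positive constants independent of $n$.

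Let $\T_n$ be the space of real trigonometric polynomials of degree less than $n$. It is paired with the self-adjoint Toeplitz matrices by $\langle T,a\rangle=\int fa$, where $f$ is any symbol of $T$. By the Hahn--Banach theorem, the least sup norm of a symbol of $T=T^*$ is the norm of this functional on $(\T_n,\|\cdot\|_1)$. Therefore
\begin{equation}\label{eq:cn}
c_n=\sup\{\langle T,a\rangle : T=T^*,\ \|T\|\le1,\ a\in\T_n,\ \|a\|_1\le1\}.
\end{equation}

We use the Carath\'eodory--Toeplitz theorem in its matrix form (see \cite{BW11}): if a block Toeplitz matrix $(b_{k-l})_{k,l=1}^n$ is positive semi-definite, then there is a positive matrix-valued measure on $S^1$ whose Fourier coefficients are $b_k$ for $|k|<n$.

\subsection{A reproducing kernel}
Let $F_n\ge0$ be the Fej\'er kernel, with $\hat F_n(k)=(1-|k|/n)_+$. The kernel of de la Vall\'ee Poussin can be written as $(1+2\cos n\theta)F_n(\theta)$. We shall replace the factor $1+2\cos$, of sup norm $3$, by a step function with the same Fourier coefficients of order $0$ and $\pm1$. Put
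$$
s=\sin x_0,\qquad \vartheta=\tfrac\pi2+x_0,\qquad \sigma(x)=\sgn(s+\cos x).
$$
On $[-\pi,\pi]$ the function $\sigma$ is positive exactly on $(-\vartheta,\vartheta)$. Hence
\begin{equation}\label{eq:sigma}
\hat\sigma(0)=\frac{2x_0}{\pi}=\frac1\kappa,\qquad
\hat\sigma(\pm1)=\frac{2\cos x_0}{\pi}=\frac1\kappa .
\end{equation}

\begin{lma}\label{lma:kernel}
The kernel $K_n(\theta)=\kappa\,\sigma(n\theta)F_n(\theta)$ satisfies $|K_n|\le\kappa F_n$, and $\hat K_n(k)=1$ for $|k|\le n$.
\end{lma}
\begin{proof}
We have $\hat K_n(k)=\kappa\sum_j\hat\sigma(j)(1-|k/n-j|)_+$. This is the value at $k/n$ of the piecewise linear function which equals $\kappa\hat\sigma(j)$ at each integer $j$. By \eqref{eq:sigma} that function is $1$ on $[-1,1]$.
\end{proof}

\begin{prop}\label{prop:upper}
Every $n\times n$ block Toeplitz matrix $T$ has a matrix-valued symbol $f$ with $\|f\|_\infty\le\kappa\|T\|$.
\end{prop}
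\begin{proof}
Assume $\|T\|=1$. Reordering the basis turns $\left(\begin{smallmatrix}1&T\\T^*&1\end{smallmatrix}\right)\ge0$ into a positive block Toeplitz matrix. So there is a positive matrix-valued measure $(\mu_{ij})_{i,j=1,2}$ such that
$$
\hat\mu_{12}(k)=t_k,\qquad \hat\mu_{11}(k)=\hat\mu_{22}(k)=\delta_{k0}1\qquad(|k|<n).
$$
By Lemma \ref{lma:kernel}, $f=K_n*\mu_{12}$ is a symbol of $T$. For unit vectors $\xi,\eta$, positivity of the measure gives
$$
|\langle\xi,f\eta\rangle|\le\frac\kappa2\,F_n*\big(\langle\xi,\mu_{11}\xi\rangle+\langle\eta,\mu_{22}\eta\rangle\big).
$$
The right-hand side equals $\kappa$, because $F_n$ has degree less than $n$.
\end{proof}

\subsection{Nearly extremal matrices}\label{sect:lower}
The examples are circulant matrices whose eigenvalues are $1$ on one half of the circle and $-1$ on the other. The $4\times4$ example in \cite[\S7]{CS12} is of a similar kind. We need the following form of the sharpness of Hilbert's inequality, due to de Bruijn and Wilf \cite{dBW62}: the largest eigenvalue of $(1/(j+l))_{j,l=1}^r$ is $\pi-O((\log r)^{-2})$.

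\begin{prop}\label{prop:lower}
For large $n$ there are a self-adjoint Toeplitz matrix $T$ of trace zero with $\|T\|\le1$, and a non-zero $a\in\T_n$, such that
$$
\langle T,a\rangle\ge\big(\kappa-C(\log n)^{-2}\big)\|a\|_1 .
$$
\end{prop}
\begin{proof}
Let $\theta_j=2\pi j/n$ and $\varepsilon(\theta)=\sgn\sin\theta$. Define $t_k=\frac1n\sum_{j=0}^{n-1}\varepsilon(\theta_j)e^{-ik\theta_j}$. Then $T$ is a circulant matrix with eigenvalues $\varepsilon(\theta_j)$. It has trace zero and norm at most $1$, and
$$
\langle T,a\rangle=\frac1n\sum_j\varepsilon(\theta_j)a(\theta_j)\qquad(a\in\T_n).
$$

Put $r=\lfloor\sqrt n/4\rfloor$. Let $(y_0,\dots,y_{r-1})$ be the positive unit eigenvector for the largest eigenvalue of $(1/(j+l+2))_{j,l=0}^{r-1}$, and set
$$
\beta(\theta)=-ie^{i\theta}\Big(\sum_jy_je^{2ij\theta}\Big)^2 .
$$
The frequencies of $\beta$ lie in $[1,\sqrt n]$ and $\|\beta\|_1=1$. Bernstein's inequality gives $\|\beta'\|_1\le\sqrt n$. Since $\Re\beta=\sum y_jy_l\sin((2j+2l+1)\theta)$, we get
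\begin{equation}\label{eq:hilbert}
\int\varepsilon\Re\beta=\frac1\pi\sum_{j,l}\frac{y_jy_l}{j+l+\frac12}\ge1-C(\log n)^{-2}.
\end{equation}
Now take
$$
a(\theta)=2s\Re\beta(\theta)+2\Re\big(\beta(\theta)e^{-in\theta}\big).
$$
It belongs to $\T_n$ because all frequencies of $\beta$ are strictly positive. At the nodes, $a(\theta_j)=2(1+s)\Re\beta(\theta_j)$. The function $\varepsilon\Re\beta$ is continuous with total variation $O(\sqrt n)$, so
\begin{equation}\label{eq:pairing}
\langle T,a\rangle=2(1+s)\int\varepsilon\Re\beta+O(n^{-1/2}).
\end{equation}

To estimate $\|a\|_1$, write $|a(\theta)|=H(\theta,n\theta)$ with
$$
H(t,y)=2\,\big|s\Re\beta(t)+\Re(\beta(t)e^{-iy})\big|.
$$
As $t$ ranges over $I_j=[\theta_j,\theta_{j+1}]$, the value $H(t,y)$ varies by at most $4\int_{I_j}|\beta'|\,dt$. As $\theta$ ranges over $I_j$, the argument $n\theta$ runs through a full period. Hence $\|a\|_1=\iint H+O(n^{-1/2})$.

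The function $\Psi(u)=\int|u+\cos y|$ is even and convex. So the mean of $H(t,\cdot)$ is at most $2|\beta(t)|\Psi(s)$. By \eqref{eq:sigma}, $\Psi(s)=s\hat\sigma(0)+\hat\sigma(1)=(1+s)/\kappa$. Thus
$$
\|a\|_1\le2(1+s)/\kappa+O(n^{-1/2}).
$$
Together with \eqref{eq:hilbert} and \eqref{eq:pairing} this proves the claim.
\end{proof}

\subsection{The gap at finite rank}
We now show that the loss $(\log n)^{-2}$ cannot be avoided. For $a\in\T_n$ put
$$
a^\#=\kappa F_n*|a|,\qquad \Delta=a^\#-|a|.
$$
Then $a^\#\in\T_n$ and $\int a^\#=\kappa\|a\|_1$. Since $a=K_n*a$, we have $\Delta\ge0$. The next lemma expresses that $\Delta(\theta)$ can only be small if $a(\theta+x/n)$ resembles a multiple of $s+\cos x$.

\begin{lma}\label{lma:stability}
Let $w$ be a smooth function on $[-1,1]$ with $w(1)+w(-1)+2s\,w(0)=0$. There is a constant $C_w$, independent of $n$, such that pointwise
$$
|w(D/n)a|^2\le C_w\,a^\#\Delta\qquad(a\in\T_n).
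$$
\end{lma}
\begin{proof}
Fix $\theta$. Changing the sign of $a$ if necessary, assume $a(\theta)\ge0$. The function $\Phi(x)=(1-\cos x)/(\pi x^2)$ has Fourier transform $(1-|\xi|)_+$, so $\int F_nu=\int_\R\Phi(x)u(x/n)\,dx$ for bounded periodic $u$. With $G(x)=\Phi(x)a(\theta+x/n)$ we obtain
$$
a^\#(\theta)=\kappa\int_\R|G|\,dx,\qquad \Delta(\theta)=\kappa\int_\R(|G|-\sigma G)\,dx .
$$

Let $Z=\pm\vartheta+2\pi\Z$ be the zero set of $s+\cos x$. The intervals $J_z=[z-\frac12,z+\frac12]$, $z\in Z$, are disjoint because $\pi-2x_0>1$. Put $B_z=\sup_{J_z}(|G|+|G'|)$. The spectrum of $G$ lies in $[-2,2]$, so Bernstein's inequality gives
$$
\sum_zB_z\le C\int_\R(|G|+|G'|+|G''|)\,dx\le Ca^\#(\theta).
$$
Suppose $G(z)\ne0$. On one half of $J_z$ the sign $\sigma$ is opposite to that of $G(z)$. On that side, $|G|-\sigma G\ge|G(z)|$ within distance $|G(z)|/2B_z\le\frac12$ of $z$. It follows that $\sum_z|G(z)|^2/B_z\le C\Delta(\theta)$, the sum being over those $z$ with $G(z)\ne0$. Since $\Phi(z)=(1+s)/(\pi z^2)$, the Cauchy--Schwarz inequality yields
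\begin{equation}\label{eq:samples}
\Big(\sum_{z\in Z}z^{-2}|a(\theta+z/n)|\Big)^2\le Ca^\#(\theta)\Delta(\theta).
\end{equation}

It remains to express $w(D/n)a(\theta)$ through these samples. For $\xi\in[0,1]$ define $p_\pm(\xi)$ by
\begin{align*}
e^{i\vartheta\xi}p_+(\xi)+e^{-i\vartheta\xi}p_-(\xi)&=w(\xi),\\
e^{i\vartheta(\xi-1)}p_+(\xi)+e^{-i\vartheta(\xi-1)}p_-(\xi)&=w(\xi-1).
\end{align*}
The determinant is $2i\sin\vartheta\ne0$, so $p_\pm$ are smooth on $[0,1]$. The two equations at $\xi=0$, together with $\cos\vartheta=-s$, give
$$
e^{i\vartheta}p_+(0)+e^{-i\vartheta}p_-(0)=-2s\,w(0)-w(-1)=w(1).
$$
So $p_\pm(0)$ also solve the system at $\xi=1$, whence $p_\pm(1)=p_\pm(0)$. The $1$-periodic extensions of $p_\pm$ therefore have Fourier coefficients $O(j^{-2})$. This gives $w(\xi)=\sum_{z\in Z}w_ze^{iz\xi}$ on $[-1,1]$, with $w_z=O(z^{-2})$. Then $w(D/n)a(\theta)=\sum_zw_za(\theta+z/n)$, and \eqref{eq:samples} applies.
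\end{proof}

Call a positive measure $\nu$ on $S^1$ a {\em quadrature} if $\int a\,d\nu=\int a$ for all $a\in\T_n$.

\begin{prop}\label{prop:gap}
For every quadrature $\nu$ and every $a\in\T_n$,
$$
\int|a|\,d\nu\le\big(\kappa-c(\log n)^{-2}\big)\|a\|_1 .
$$
\end{prop}
\begin{proof}
As $|a|\le a^\#\in\T_n$, we have at once
\begin{equation}\label{eq:MZ}
\int|a|\,d\nu\le\kappa\|a\|_1\qquad(a\in\T_n).
\end{equation}
Normalize $\|a\|_1=1$ and let $\delta=\int\Delta\,d\nu=\kappa-\int|a|\,d\nu$. For $w$ as in Lemma \ref{lma:stability}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:w}
\int|w(D/n)a|\,d\nu\le(C_w\kappa\delta)^{1/2}.
\end{equation}
Fix a smooth, real, even function $\eta$ supported in $[-\frac14,\frac14]$ with $\eta(0)=1$. Put $\alpha=\eta(D/n)a\in\T_n$ and $b=\eta(D/n+1)a$. Both $\eta(\xi)-s/(1+s)$ and $\eta(\xi)-2s\eta(\xi+1)$ satisfy the hypothesis of Lemma \ref{lma:stability}. With $q=\alpha-2sb$, inequality \eqref{eq:w} becomes
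\begin{equation}\label{eq:two}
\int\Big|\alpha-\frac{s}{1+s}a\Big|\,d\nu\le C\sqrt\delta,\qquad\int|q|\,d\nu\le C\sqrt\delta .
\end{equation}

Let $k$ be an integer with $0\le k\le n/4$. Then $\alpha e^{ik\theta}$ has degree less than $n$, and the frequencies of $be^{ik\theta}$ lie in $(-n,-n/2]$. As $\nu$ is a quadrature, $\int qe^{ik\theta}d\nu=\hat\alpha(-k)$. Consequently
$$
\alpha_-=\sum_{0\le k\le n/4}\hat\alpha(-k)e^{-ik\theta}
$$
is the convolution of the measure $q\nu$ with a one-sided Dirichlet kernel, whose $L^1$ norm is at most $C\log n$. Since $\alpha=2\Re\alpha_--\hat\alpha(0)$, we find $\|\alpha\|_1\le3\|\alpha_-\|_1\le C\sqrt\delta\log n$. Now use \eqref{eq:two}, and apply \eqref{eq:MZ} to $\alpha$:
$$
\frac{s}{1+s}(\kappa-\delta)\le\int|\alpha|\,d\nu+C\sqrt\delta\le C\sqrt\delta\log n .
$$
Either $\delta\ge1$, or the left-hand side exceeds $s/(1+s)$. In both cases $\delta\ge c(\log n)^{-2}$.
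\end{proof}

\begin{thm}\label{thm:symbols}
$(i)$ Every finite block Toeplitz matrix $T$ has a symbol bounded by $\kappa\|T\|$. No smaller constant works, even for self-adjoint scalar matrices.\newline
$(ii)$ For all $n\ge2$ one has $\kappa-C(\log n)^{-2}\le c_n\le\kappa-c(\log n)^{-2}$. In particular $\sup_nc_n=\lim_nc_n=\kappa$.
\end{thm}
\begin{proof}
In view of Propositions \ref{prop:upper} and \ref{prop:lower} and of \eqref{eq:cn}, only the upper bound in $(ii)$ is left. Let $T=T^*$ with $\|T\|\le1$, and represent $1\pm T$ by positive measures $\mu_\pm$. Then $\nu=\frac12(\mu_++\mu_-)$ is a quadrature, and
$$
\langle T,a\rangle=\frac12\int a\,d(\mu_+-\mu_-)\le\int|a|\,d\nu .
$$
We conclude by Proposition \ref{prop:gap}.
\end{proof}

\subsection{The two distances on the circle}
We can now reverse the inequality of \cite{CvS21}. Part $(ii)$ below is a simpler complement. It removes the logarithm from the additive estimate of \cite{vS21}, by running the same argument with the Fej\'er--Korovkin kernel.

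\begin{thm}\label{thm:circle}
Let $n\ge2$.\newline
$(i)$ On the state space of $C(S^1)^{(n)}$ one has $W\le d\le\kappa W$. The comparison constant satisfies
$$
\kappa-\frac{C}{(\log n)^2}\le C_n\le\kappa-\frac{c}{(\log n)^2}.
$$
$(ii)$ The largest value of $d-W$ lies between $(4-8/\pi)/(n+1)$ and $\pi^2/(n+1)$.
\end{thm}
\begin{proof}
$(i)$ Let $A$ be a self-adjoint Toeplitz matrix. Then $T=i[D,A]$ is self-adjoint and Toeplitz with $t_0=0$. It has a real symbol bounded by $c_n\|T\|$, necessarily of mean zero. A suitable primitive of this symbol is a symbol of $A$. Lemma \ref{lma:symbols}$(i)$ gives $C_n\le c_n$, and Theorem \ref{thm:symbols} gives the upper bound.

For the lower bound we may assume that $n$ is large. Take $T$ and $a$ from Proposition \ref{prop:lower}. As $T$ has trace zero, $T=Pf'P=i[D,PfP]$ for some $f\in\T_n$. By the Fej\'er--Riesz theorem, every non-negative element of $\T_n$ of mean $1$ is the density of a vector state. For small $t>0$ let $\phi$ and $\psi$ have densities $1+ta'$ and $1$. Integration by parts gives $W(\phi,\psi)\le t\|a\|_1$, while
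$$
d(\phi,\psi)\ge t\Big|\int a'f\Big|=t\langle T,a\rangle .
$$

$(ii)$ The Fej\'er--Korovkin kernel $J\in\T_n$ is non-negative and even, with mean $1$ and $\hat J(1)=\cos\frac{\pi}{n+1}$. Using $|t|\le\pi|\sin(t/2)|$ on $[-\pi,\pi]$ and the Cauchy--Schwarz inequality, we get $\int|t|J(t)\le\pi^2/(2n+2)$.

Let $A=PfP$ with $f$ real and $\|[D,A]\|\le1$. Each value of $(J*f)'$ is the value of a state on $i[D,A]$, so $J*f$ is $1$-Lipschitz. Moreover $P(J*f)P=\int J(t)e^{-itD}Ae^{itD}$ is within $\int|t|J(t)$ of $A$ in norm. Hence $d\le W+\pi^2/(n+1)$.

Conversely let $k=\lceil n/2\rceil$, and consider the states with densities $1\pm\cos k\theta$. For them $W\le4/(\pi k)$. The matrix $A=\frac2kP\cos(k\theta)P$ has $\|[D,A]\|=1$, because $2k\ge n$. Testing on $A$ gives $d\ge2/k$.
\end{proof}

\section{Spectral truncations in higher dimension}\label{sect:higher}

In this section $M$ has dimension $m\ge2$. We write $P_\Lambda$ for the spectral projection of $D$ on $[-\Lambda,\Lambda]$. The corresponding operator system, distance and comparison constant are $E_\Lambda$, $d_\Lambda$ and $C_\Lambda$.

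\subsection{Arbitrary metrics}
A function oscillating in the direction $\omega$ with frequency close to $2\Lambda$ only couples momenta near $-\Lambda\omega$ to momenta near $\Lambda\omega$. Different directions thus occupy different blocks of the truncated matrix, whereas in a symbol their contributions add up.

\begin{thm}\label{thm:all}
For every metric on $M$, one has $C_\Lambda\to\infty$ as $\Lambda\to\infty$.
\end{thm}
\begin{proof}
Write $h=1/\Lambda$ and $P=P_\Lambda$. All error terms refer to $h\to0$, with the following data fixed.

Let $\Omega=-\Omega$ be a finite set of unit vectors in $\R^m$. For $0<\delta<\frac14$ put $\varrho=1-2\delta$ and
$$
B=\{\xi:|\xi|\le1+2\delta\},\qquad B_\omega=\{\xi\in B:|\xi-2\varrho\omega|\le1+3\delta\}.
$$
The set $B_\omega$ shrinks to $\{\omega\}$ as $\delta\to0$. We fix $\delta$ so small that the $B_\omega$, $\omega\in\Omega$, are disjoint.

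Take a chart $U$ in which the metric is Euclidean at the origin. Use a unitary frame, and absorb the volume density, to identify the $L^2$ spinors on $U$ with vector-valued functions in $L^2(U,dx)$. Put $\Gamma_\omega(x)=\gamma(\omega\cdot dx)$, so that $\Gamma_\omega(0)$ is unitary. Shrink $U$ until
$$
(1+\delta)^{-1}|\xi|\le|\xi|_g\le(1+\delta)|\xi|,\qquad\|\Gamma_\omega(x)-\Gamma_\omega(0)\|\le\tfrac12\qquad\text{on }U.
$$
Choose $b,\zeta\in C_c^\infty(U)$ with values in $[0,1]$, such that $\zeta=1$ on the support of $b$ and $\int b^3\ge\frac12\int b^2>0$. For $X\subset\R^m$ let $\Pi_X$ be the Fourier multiplier by the indicator function of $\{\xi:h\xi\in X\}$.

\smallskip
{\em Step 1: localization in momentum.} We claim that
\begin{equation}\label{eq:loc}
\|(1-\Pi_B)\zeta P\|\to0,\qquad\|(1-P)\,be^{i\varrho\omega\cdot x/h}e\|\to0,
\end{equation}
for each $\omega\in\Omega$ and each constant spinor $e$.

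Fix $k\ge1$ and let $\psi\in P\H$ be a unit vector. The commutator $[D^k,\zeta]$ has order $k-1$, and $\|\psi\|_{H^{k-1}}=O(h^{1-k})$ by ellipticity. So $\|(hD)^k\zeta\psi\|\le1+O(h)$, uniformly in $\psi$. The principal symbol of $D^{2k}$ is $|\xi|_g^{2k}$, and G\aa rding's inequality gives
$$
\|D^k\zeta\psi\|^2\ge\tfrac12(1+\delta)^{-2k}\big\||\xi|^k\widehat{\zeta\psi}\big\|^2-O(1).
$$
Hence $\limsup\|(1-\Pi_B)\zeta P\|^2\le2\big((1+\delta)/(1+2\delta)\big)^{2k}$. Letting $k\to\infty$ proves the first claim.

For $v=be^{i\varrho\omega\cdot x/h}e$ we have
$$
\|(1-P)v\|\le\|(hD)^kv\|\le(\varrho(1+\delta))^k\|be\|+O(h).
$$
Since $\varrho(1+\delta)<1$, the second claim follows in the same way.

\smallskip
{\em Step 2: an element with small commutator.} Consider the real function
$$
f=h\sum_{\omega\in\Omega}b\,e^{2i\varrho\omega\cdot x/h}.
$$
Then $\gamma(df)=\sum_\omega e^{2i\varrho\omega\cdot x/h}V_\omega+O(h)$, where $V_\omega=2i\varrho b\Gamma_\omega$ has norm at most $2$. Let $\psi,\psi'\in P\H$ be unit vectors, and put $v=\Pi_B\zeta\psi$, $v'=\Pi_B\zeta\psi'$. By \eqref{eq:loc},
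$$
\langle\psi,\gamma(df)\psi'\rangle=\sum_\omega\langle v,e^{2i\varrho\omega\cdot x/h}V_\omega v'\rangle+o(1).
$$
Replacing $\hat V_\omega$ by its restriction to $|h\xi|\le\delta$ changes $V_\omega$ by $o(1)$ in sup norm. After this replacement, the $\omega$-th term only involves $\Pi_{B_\omega}v$ and $\Pi_{B_{-\omega}}v'$. The $B_\omega$ being disjoint, we obtain, uniformly in $\psi$ and $\psi'$,
$$
|\langle\psi,\gamma(df)\psi'\rangle|\le(2+o(1))\sum_\omega\|\Pi_{B_\omega}v\|\,\|\Pi_{B_{-\omega}}v'\|+o(1)\le2+o(1).
$$
So $A=PfP$ satisfies $\|[D,A]\|\le2+o(1)$.

\smallskip
{\em Step 3: its symbols are steep.} Let $\tilde f$ be any real smooth symbol of $A$, and $L=\|d\tilde f\|_\infty$. For a matrix-valued function $F$ put $I_\omega(F)=\int b^2e^{-2i\varrho\omega\cdot x/h}F\,dx$. The entries of $I_\omega(F)$ are matrix elements of $F$ between spinors of the kind that appear in \eqref{eq:loc}. Since $P\gamma(d\tilde f)P=P\gamma(df)P$, it follows that
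$$
I_\omega(\gamma(d\tilde f))=I_\omega(\gamma(df))+o(1)(1+L),
$$
with $o(1)$ independent of $\tilde f$.

Let $|\cdot|_2$ be the Hilbert--Schmidt norm, normalized to be $1$ on unitaries. By the Riemann--Lebesgue lemma, $I_\omega(\gamma(df))$ tends to $2i\varrho\int b^3\Gamma_\omega$, whose norm $|\cdot|_2$ is at least $\frac14\int b^2$. On the other hand the functions $be^{2i\varrho\omega\cdot x/h}$ are asymptotically orthogonal, so Bessel's inequality gives
$$
\Big(\sum_\omega|I_\omega(\gamma(d\tilde f))|_2^2\Big)^{1/2}\le(1+o(1))\,L\int b^2 .
$$
Hence $L\ge\frac14|\Omega|^{1/2}-o(1)$. With Step 2 and Lemma \ref{lma:symbols}$(ii)$ we conclude that $\liminf C_\Lambda\ge\frac18|\Omega|^{1/2}$. As $m\ge2$, the set $\Omega$ can be taken arbitrarily large.
\end{proof}

\subsection{Generic metrics}
Fix the spin structure. Let $\mathcal M$ be either the space of all smooth metrics on $M$ or a single conformal class. With the $C^\infty$ topology it is a Baire space. We recall two standard facts.

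First, the Hilbert spaces of spinors for nearby metrics can be identified by unitaries commuting with $C^\infty(M)$, in such a way that $D:H^1\to L^2$ depends continuously on the metric \cite{BG92}. If $\pm R$ are not eigenvalues at $g$, then $P_R$ is norm continuous near $g$. So $\dim E_R$ is locally bounded and lower semicontinuous there.

Second, the Dirac operator of $e^{2tu}g$ is identified in this way with $D_t=e^{-tu/2}De^{-tu/2}$ \cite{Hit74}. Its projection $P_R$ is then norm differentiable at $t=0$ \cite[Chapter VII]{Kat76}.

\begin{lma}\label{lma:invariance}
Suppose that $\pm R$ are not eigenvalues of $D$ at $g\in\mathcal M$, and that $\dim E_R$ is constant near $g$ in $\mathcal M$. Then $E_R$ is invariant under $A\mapsto D^2A+AD^2$.
\end{lma}
\begin{proof}
Write $P=P_R$, and let $(\psi_j)$ be an orthonormal basis of $P\H$ with $D\psi_j=\lambda_j\psi_j$. For an operator $X$ of finite rank define $\rho(X)\in L^1(M)$ by $\int f\rho(X)=\tr(fX)$. If $X=\sum c_{ij}|\psi_j\rangle\langle\psi_i|$, then $\rho(X)=\sum c_{ij}\langle\psi_i,\psi_j\rangle_S$, where $\langle\cdot,\cdot\rangle_S$ is the pointwise inner product.

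The kernel of $\rho$ on $\End(P\H)$ is the annihilator of $E_R$ under the trace pairing. In particular $V=\rho(\End(P\H))$ has the same dimension as $E_R$. It suffices to show that $\rho(X)=0$ implies
\begin{equation}\label{eq:goal}
\sum c_{ij}(\lambda_i^2+\lambda_j^2)\langle\psi_i,\psi_j\rangle_S=0 .
\end{equation}

\smallskip
{\em Step 1: first variation.} Let $u$ be real and smooth, and let $P_t$ be the spectral projection of $D_t$ on $[-R,R]$. For small $t$, the map $Y\mapsto\rho(P_tYP_t)$ on $\End(P\H)$ has rank at most $\dim V$. We claim that this forces
$$
\rho(\dot PX+X\dot P)\in V .
$$
Indeed, choose $Y_1,\dots,Y_N$ such that the $\rho(Y_k)$ form a basis of $V$. If the claim failed, the functions $\rho(P_tY_kP_t)$ and $t^{-1}\rho(P_tXP_t)$ would be linearly independent for small $t\ne0$.

Put $G_j=(D-\lambda_j)^{-1}(1-P)$. Differentiating $P_t^2=P_t$ and $[D_t,P_t]=0$, with $\dot D=-\frac12(uD+Du)$, gives
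$$
\dot P\psi_j=-G_j\dot D\psi_j=\lambda_jG_j(u\psi_j)+\tfrac12(1-P)(u\psi_j).
$$
The last term contributes to $\rho(\dot PX+X\dot P)$ the function $u\rho(X)=0$ plus an element of $V$. Therefore
\begin{equation}\label{eq:K}
Q(u):=\sum c_{ij}\Big(\lambda_j\langle\psi_i,G_j(u\psi_j)\rangle_S+\lambda_i\langle G_i(\bar u\psi_i),\psi_j\rangle_S\Big)\in V .
\end{equation}
Since $Q$ is complex linear, \eqref{eq:K} also holds for complex $u$.

\smallskip
{\em Step 2: high frequencies.} Take $u=\chi e^{i\tau\phi}$, with $\chi$ and $\phi$ real and smooth, and $d\phi\ne0$ on the support of $\chi$. Define
$$
b_{1,j}=\chi\,\gamma(d\phi)^{-1}\psi_j,\qquad b_{k+1,j}=-\gamma(d\phi)^{-1}(D-\lambda_j)b_{k,j}.
$$
The spinor $v=e^{i\tau\phi}\sum_{k=1}^3\tau^{-k}b_{k,j}$ satisfies $(D-\lambda_j)v=u\psi_j+O(|\tau|^{-3})$. Moreover $Pv$ decays faster than any power of $|\tau|$, by integration by parts. So in $L^2$, as $\tau\to\pm\infty$,
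$$
G_j(u\psi_j)=e^{i\tau\phi}(\tau^{-1}b_{1,j}+\tau^{-2}b_{2,j})+O(|\tau|^{-3}).
$$
It follows that $Q(u)=e^{i\tau\phi}(\tau^{-1}k_1+\tau^{-2}k_2)+O(|\tau|^{-3})$, where $k_1$ and $k_2$ are smooth, supported in the support of $\chi$, and
$$
k_2=\sum c_{ij}\big(\lambda_j\langle\psi_i,b_{2,j}\rangle_S+\lambda_i\langle b_{2,i},\psi_j\rangle_S\big).
$$
As $\tau\to\infty$, the functions $\tau Q(u)$ tend weakly to zero. They lie in the finite-dimensional space $V$, so they tend to zero in norm. Hence $k_1=0$. The same argument applied to $\tau^2Q(u)$ now gives $k_2=0$.

\smallskip
{\em Step 3: summation over directions.} Fix $p\in M$. Take $\chi=1$ near $p$, and let $\phi$ be the $a$-th normal coordinate at $p$, so that $\nabla d\phi$ vanishes at $p$. The Clifford relations give, at $p$,
$$
(D-\lambda_j)b_{1,j}=-2\lambda_j\gamma_a\psi_j-2i\nabla_a\psi_j,\qquad
b_{2,j}=2\lambda_j\psi_j+2i\gamma_a\nabla_a\psi_j .
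$$
The sum of the last expression over $a=1,\dots,m$ is
$$
2m\lambda_j\psi_j-2D\psi_j=2(m-1)\lambda_j\psi_j .
$$
Adding the $m$ identities $k_2(p)=0$, we find that $2(m-1)$ times the left-hand side of \eqref{eq:goal} vanishes at $p$. Since $m\ge2$, this proves \eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:generic}
There is a residual set of metrics in $\mathcal M$ for which the following holds.\newline
$(i)$ For every $\Lambda$, the system $E_\Lambda$ contains $P_\Lambda F(|D|)$ for every function $F$.\newline
$(ii)$ If two states of $E_\Lambda$ differ on a spectral projection of $|D|$, their distance $d_\Lambda$ is infinite.\newline
$(iii)$ As soon as $|D|$ has two distinct eigenvalues in $[0,\Lambda]$, one has $C_\Lambda=\infty$. The state space of $E_\Lambda$ is then at infinite Gromov--Hausdorff distance from the state space of $C(M)$.
\end{thm}
\begin{proof}
For $N\ge1$ let $\mathcal U_N$ be the set of $g\in\mathcal M$ which satisfy the hypothesis of Lemma \ref{lma:invariance} for some $R>N$. It is open. To see that it is dense, take any non-empty open set. After shrinking it, we can find $R>N$ such that, throughout the set, $\pm R$ are not eigenvalues and $\dim E_R$ is bounded. By lower semicontinuity, the subset on which $\dim E_R$ is maximal is open, and it is contained in $\mathcal U_N$.

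Let $g\in\bigcap_N\mathcal U_N$. Given $\Lambda$, the lemma applies for some $R>\Lambda$. Starting from $P_R\in E_R$, it shows inductively that $P_RD^{2k}\in E_R$ for all $k$. Compressing by $P_\Lambda$ and interpolating on the finite spectrum gives $(i)$.

The operators in $(i)$ commute with $D$, so all real multiples of a spectral projection of $|D|$ are admissible in the definition of $d_\Lambda$. This gives $(ii)$. For $(iii)$, apply $(ii)$ to the vector states of two eigenspinors with different values of $|\lambda|$, and recall that $W$ is bounded by the diameter of $M$.
\end{proof}

\section{Outlook}\label{sect:outlook}

Theorems \ref{thm:circle} and \ref{thm:all} answer the question of the introduction. A bound $d\le CW$ for all truncations exists precisely in dimension one, where the optimal constant is $\kappa$. Some finer quantities are not determined here: the values of $c_n$ and $C_n$ for a given $n$, the coefficient of $(\log n)^{-2}$ in their approach to $\kappa$, and the rate of growth of $C_\Lambda$ when it is finite.

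By Theorem \ref{thm:generic}, the convergence established for flat tori in \cite{LvS24} is destroyed by arbitrarily small conformal changes of the metric. It would be interesting to characterize the exceptional metrics whose truncations converge. A convergence theorem valid for all spin manifolds will have to modify either the operator system $P_\Lambda C^\infty(M)P_\Lambda$ or the seminorm on it.

\end{document}
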